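# A short proof of the Gaussian space–time sampling theorem, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zlotnikov characterized the uniformly discrete sets $\Lambda\subset\mathbb R^2$ for which every bandlimited function can be stably recovered from the samples on $\Lambda$ of its convolutions with anisotropic Gaussians. We give a short proof that stays in $L^2$. It uses only Plancherel's theorem, the Plancherel–Pólya inequality, Weierstrass approximation and compactness. The proof works unchanged in every dimension, and with small changes in every $L^p$. This settles the higher-dimensional case left open in Zlotnikov's paper.

## 1. Introduction

Let $\Lambda\subset\mathbb R^d$ be uniformly discrete, meaning that the distances between its distinct points are bounded below by a positive constant. Let $I=\prod_{j=1}^d(a_j,b_j)$ with $0<a_j<b_j<\infty$, and put
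$$G_\alpha(x)=e^{-\alpha_1x_1^2-\dots-\alpha_dx_d^2},\qquad \alpha\in I.$$
The *spectrum* of $f$ is the support of $\hat f(\eta)=\int f(x)e^{-i\eta\cdot x}dx$. The space $PW_\sigma$ consists of the continuous $f\in L^2(\mathbb R^d)$ with spectrum in $Q=[-\sigma,\sigma]^d$. Write
$$\|f\|=\|f\|_{L^2},\qquad \|f\|_\Lambda^2=\sum_{\lambda\in\Lambda}|f(\lambda)|^2 .$$
The problem is to decide when there are constants $D_1,D_2>0$ with
$$D_1\|f\|^2\le E(f):=\int_I\|f*G_\alpha\|_\Lambda^2\,d\alpha\le D_2\|f\|^2\qquad\text{for all } f\in PW_\sigma. \tag{1}$$

Let $B_r$ be the open ball of radius $r$ about $0$. Sets $\Lambda_n$ *converge weakly* to a uniformly discrete set $\Gamma$ if, for all $r,\varepsilon>0$ and all large $n$,
$$\Lambda_n\cap B_r\subset\Gamma+B_\varepsilon\quad\text{and}\quad\Gamma\cap B_r\subset\Lambda_n+B_\varepsilon .$$
Let $W(\Lambda)$ be the family of all weak limits of sequences of translates $\Lambda-x_n$. A limit may be the empty set.

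### Known results

For $\xi\in\mathbb R^2$ put $\tilde\xi=(-\xi_1,\xi_2)$. A *curvilinear lattice* is a proper subset of $\mathbb R^2$ of the form
$$\{x:\ r_1\cos(\xi\cdot x+t_1)=r_2\cos(\tilde\xi\cdot x+t_2)\},\qquad \xi,t,r\in\mathbb R^2,\quad r_1^2+r_2^2=1 .$$

**Theorem 1** (Zlotnikov [Z, Theorem 1]). *Let $d=2$. Then (1) holds for every $\sigma>0$, with constants depending on $\sigma,I,\Lambda$, if and only if*

**(A)** *every $\Gamma\in W(\Lambda)$ is nonempty and lies on no curvilinear lattice.*

The word "proper" is implicit in [Z]. For some parameters, such as $\xi=t=0$ and $r_1=r_2$, the equation holds identically. If these were allowed, no set would satisfy (A), although some sets satisfy (1) for all $\sigma$ (see Section 4).

The one-dimensional problem was studied by Aldroubi, Gröchenig, Huang, Jaming, Krishtal and Romero [AGH+], and solved for a wide class of kernels by Ulanovskii and Zlotnikov [UZ]. See [ACKM] for a survey of the area.

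The only proof of Theorem 1 that I know of is the original one. It follows the plan of [UZ] and has three parts.

1. An analogue for the Bernstein space of bounded bandlimited functions is proved. This uses compactness in that space, completeness of Hermite polynomials, and two approximation arguments that extract a lattice from a bounded function.
2. A logarithmic construction produces cutoffs $\Phi_\varepsilon$ with shrinking spectrum, $\Phi_\varepsilon(0)=1$ and $\|\nabla\Phi_\varepsilon\|\to0$.
3. These cutoffs are used to transfer the sampling inequality between the Bernstein and Paley–Wiener spaces.

Such cutoffs do not exist for $d\ge3$. There $|\eta|^{-2}$ is locally integrable, so Cauchy–Schwarz gives $|\Phi(0)|\le C\|\nabla\Phi\|$ on $PW_1$. For $d\geq3$, [Z, Section 5] indicates a result in $L^p$ for large $p$ and leaves the full range of $p$ open.

### What is new

We give a direct proof that needs none of these three parts. For $\xi\in\mathbb R^d$ let
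$$O(\xi)=\{(\pm\xi_1,\dots,\pm\xi_d)\},\qquad \mathcal T_\xi=\operatorname{span}\{e^{i\omega\cdot x}:\omega\in O(\xi)\},$$
and consider the condition

**(A$_\xi$)** *no nonzero $P\in\mathcal T_\xi$ vanishes identically on a set $\Gamma\in W(\Lambda)$.*

**Theorem 2.** *Let $d\ge1$ and $\sigma>0$.*

*(a) If* (A$_\xi$) *holds for every $\xi\in Q$, then (1) holds.*

*(b) If (1) holds, then* (A$_\xi$) *holds for every $\xi$ in the interior of $Q$.*

**Theorem 2 implies Theorem 1.** For $d=2$ we have $O(\xi)=\{\pm\xi,\pm\tilde\xi\}$. The real elements of $\mathcal T_\xi$ are therefore the functions $\rho_1\cos(\xi\cdot x+t_1)-\rho_2\cos(\tilde\xi\cdot x+t_2)$ with $\rho,t\in\mathbb R^2$. The zero sets of the nonzero ones are exactly the curvilinear lattices. If a nonzero $P\in\mathcal T_\xi$ vanishes on $\Gamma$, then so do $\operatorname{Re}P$ and $\operatorname{Im}P$, which lie in $\mathcal T_\xi$ and are not both zero. An empty $\Gamma$ violates both (A) and (A$_\xi$). Hence (A) says exactly that (A$_\xi$) holds for all $\xi$. ∎

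The idea is to localize in frequency. Condition (A$_\xi$) makes $\Lambda$ an ordinary sampling set for functions with spectrum near the finite set $O(\xi)$. The Gaussians generate all Fourier multipliers that are even in each variable, so we can cut $f$ into finitely many such functions.

Several ingredients have precedents. Weak limits of translates are Beurling's tool [B]. Differentiation in the Gaussian parameter appears, on the space side, in [Z, Lemma 1]. Lemma 3 below is related to the comparison of Bernstein and Paley–Wiener sampling in [OU], but we prove it directly, by a perturbation argument of the kind customary in irregular sampling. No theorem or lemma of [Z], [UZ] or [OU] is used.

## 2. Notation and two standard facts

*Even* will mean even in each variable separately. Let $N(\xi,\delta)$ be the closed $\delta$-neighbourhood of $O(\xi)$. For $m\in C(Q)$ and $f\in PW_\sigma$, let $m(D)f\in PW_\sigma$ be the function with Fourier transform $m\hat f$. Thus $f*G_\alpha=\hat G_\alpha(D)f$.

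**Compactness.** Every sequence of translates of $\Lambda$ has a weakly convergent subsequence. To see this, tile $\mathbb R^d$ by cubes so small that each contains at most one point of any translate, and use the diagonal argument.

**The Plancherel–Pólya inequality.** There is $M=M(\Lambda,\sigma)$ such that $\|f\|_\Lambda\le M\|f\|$ on $PW_\sigma$. Indeed, take a Schwartz function $h$ with $\hat h=1$ near $Q$. Then $f=f*h$, so
$$|f(\lambda)|^2\le\|h\|_{L^1}\int|f(x)|^2|h(\lambda-x)|\,dx,$$
and $\sum_\lambda|h(\lambda-x)|$ is bounded in $x$.

By Plancherel's theorem it follows that
$$\|m(D)f\|_\Lambda\le M\,\|f\|\sup_{\operatorname{supp}\hat f}|m|. \tag{2}$$

Put $L=\sup_{\alpha\in I}\int(1+|y|)G_\alpha(y)\,dy<\infty$. Then $|\hat G_\alpha|\le L$ and $|\nabla\hat G_\alpha|\le L$. By (2), the upper bound in (1) always holds, with $D_2=|I|M^2L^2$.

## 3. Proof of Theorem 2

**Lemma 3.** *If* (A$_\xi$) *holds, there are $\delta,C>0$ such that $\|f\|\le C\|f\|_\Lambda$ for every $f\in PW_\sigma$ with spectrum in $N(\xi,\delta)$.*

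*Proof.* Below, $\omega$ runs over $O(\xi)$. We claim that there is $R>0$ such that, for all $x\in\mathbb R^d$ and all coefficients $c_\omega$,
$$\sum_\omega|c_\omega|^2\le R\sum_{\lambda\in\Lambda,\ |\lambda-x|<R}\Big|\sum_\omega c_\omega e^{i\omega\cdot(\lambda-x)}\Big|^2. \tag{3}$$
Otherwise, for each $n$ there are $x_n\in\mathbb R^d$ and $P_n\in\mathcal T_\xi$, with coefficient vector of length one, such that $|P_n|^2<1/n$ on $(\Lambda-x_n)\cap B_n$. Along a subsequence, $P_n$ converges uniformly to a nonzero $P\in\mathcal T_\xi$, and $\Lambda-x_n$ converges weakly to some $\Gamma$. Each $\gamma\in\Gamma$ is a limit of points $\gamma_n\in\Lambda-x_n$, so $P(\gamma)=\lim P_n(\gamma_n)=0$. This contradicts (A$_\xi$) and proves (3).

Take $\delta$ so small that the closed $\delta$-balls about the points $\omega$ are disjoint. Then $f$ is an orthogonal sum $\sum_\omega f_\omega$, where $f_\omega\in PW_\sigma$ has spectrum in the ball about $\omega$. Put
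$$T_yf(x)=\sum_\omega e^{i\omega\cdot y}f_\omega(x-y).$$
On the ball about $\omega$, the operator $T_y$ multiplies $\hat f(\eta)$ by $e^{i(\omega-\eta)\cdot y}$. Hence
$$\|T_yf-f\|\le\delta|y|\,\|f\|. \tag{4}$$
Apply (3) with $c_\omega=f_\omega(x)$, integrate in $x$, and substitute $y=\lambda-x$ in each term. With (4) and the Plancherel–Pólya inequality, this gives
$$\|f\|^2\le R\int_{B_R}\|T_yf\|_\Lambda^2\,dy\le K^2\big(\|f\|_\Lambda+MR\delta\|f\|\big)^2,\qquad K=\sqrt{R\,|B_R|}.$$
The constants $K,M,R$ do not depend on $\delta$. If also $KMR\delta\le\frac12$, then $\|f\|\le2K\|f\|_\Lambda$. ∎

**Lemma 4.** *Let $f_n\in PW_\sigma$ satisfy $\|f_n\|=1$ and $E(f_n)\to0$. Then there is a subsequence along which $\|m(D)f_n\|_\Lambda\to0$ for every even $m\in C(Q)$.*

*Proof.* Since $E(f_n)\to0$, we may pass to a subsequence along which $\|f_n*G_\alpha\|_\Lambda\to0$ for almost every $\alpha\in I$. By (2),
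$$V=\{m\in C(Q):\ \|m(D)f_n\|_\Lambda\to0\}$$
is a closed linear subspace of $C(Q)$. It contains $\hat G_\alpha$ for almost every $\alpha\in I$, and hence, being closed, for every $\alpha\in I$. Now $\hat G_\alpha$ is a positive multiple of
$$g_s(\eta)=e^{-s_1\eta_1^2-\dots-s_d\eta_d^2},\qquad s_j=1/(4\alpha_j).$$
So $g_s\in V$ for all $s$ in a nonempty open set. Difference quotients in $s$ converge uniformly on $Q$, so $V$ contains the $s$-derivatives of $g_s$ of every order. Fixing one such $s$, we get $q(\eta_1^2,\dots,\eta_d^2)\,g_s\in V$ for every polynomial $q$.

If $m\in C(Q)$ is even, then $m/g_s$ is a continuous function of $(\eta_1^2,\dots,\eta_d^2)$. By the Weierstrass theorem, $m\in V$. ∎

**Proof of (a).** For each $\xi\in Q$ take $\delta=\delta(\xi)$ from Lemma 3. Choose a smooth even function $\psi_\xi\ge0$, supported in $N(\xi,\delta)$, with $\psi_\xi(\xi)>0$. By compactness, finitely many of these functions, $\psi_1,\dots,\psi_J$, have a positive sum on $Q$. The functions
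$$m_k=\psi_k/(\psi_1+\dots+\psi_J)$$
are even and continuous on $Q$, and they add up to $1$. Lemma 3 applies to each $m_k(D)f$, so
$$\|f\|\le\sum_{k=1}^J\|m_k(D)f\|\le\sum_{k=1}^JC_k\|m_k(D)f\|_\Lambda\qquad(f\in PW_\sigma). \tag{5}$$
If the lower bound in (1) failed, there would be $f_n\in PW_\sigma$ with $\|f_n\|=1$ and $E(f_n)\to0$. By Lemma 4, the right side of (5) would tend to $0$ along a subsequence, while the left side equals $1$. ∎

**Proof of (b).** Let $\xi$ be interior to $Q$. Suppose that a nonzero $P\in\mathcal T_\xi$ vanishes on the weak limit $\Gamma$ of $\Lambda-x_n$. Take any $\delta>0$ with $N(\xi,\delta)\subset Q$, and a nonzero Schwartz function $\varphi$ with spectrum in $B_\delta$. Then $f=P\varphi$ is a Schwartz function with spectrum in $N(\xi,\delta)$ that vanishes on $\Gamma$. It is nonzero because both factors are real analytic.

The translates $f_n=f(\cdot-x_n)$ satisfy $\|f_n\|=\|f\|$ and
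$$\|f_n\|_\Lambda^2=\sum_{z\in\Lambda-x_n}|f(z)|^2\longrightarrow0. \tag{6}$$
Indeed, by uniform discreteness and the decay of $f$, the sum over $|z|\ge r$ tends to $0$ as $r\to\infty$, uniformly in $n$. For fixed $r$, the points with $|z|<r$ are bounded in number. They lie within $o(1)$ of $\Gamma$, where the Lipschitz function $f$ vanishes. (If $\Gamma$ is empty, there are eventually no such points.)

Since $\hat G_\alpha$ is even, it is constant on $O(\xi)$. Hence $|\hat G_\alpha-\hat G_\alpha(\xi)|\le L\delta$ on $N(\xi,\delta)$, and (2) gives
$$\|f_n*G_\alpha\|_\Lambda\le L\|f_n\|_\Lambda+ML\delta\|f\|\qquad(\alpha\in I). \tag{7}$$
Apply (1) to $f_n$ and let $n\to\infty$. We obtain $D_1\le|I|(ML\delta)^2$, which is false for small $\delta$. ∎

This completes the proof of Theorem 2, and so of Theorem 1.

## 4. Two examples

**A set satisfying (1) for every $\sigma$.** Let $X=\mathbb Z\cup(\mathbb Z+\sqrt2)$ and $\Lambda=X^d$. By periodicity, $W(\Lambda)$ consists of translates of $\Lambda$. In one variable, the real zeros of a nonzero function $ae^{i\xi x}+be^{-i\xi x}$ lie in an arithmetic progression, and no translate of $X$ does. Applying this to one variable at a time gives (A$_\xi$) for every $\xi\in\mathbb R^d$.

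**The word "interior" in (b) is needed.** For $d=1$, $\Lambda=\mathbb Z$ and $\sigma=\pi$, inequality (1) holds, because $\|g\|_{\mathbb Z}=\|g\|$ on $PW_\pi$ and $\hat G_\alpha$ is bounded below on $Q$ uniformly in $\alpha\in I$. But $\sin\pi x$ violates (A$_\pi$).

## 5. All exponents

This section is not needed for Theorem 1. It answers the question in [Z, Section 5]. Let $PW^p_\sigma$ be the space of continuous $f\in L^p(\mathbb R^d)$ with spectrum in $Q$. Let $E_p(f)$ be the $L^p(I)$ norm of $\alpha\mapsto\|f*G_\alpha\|_{\ell^p(\Lambda)}$.

**Theorem 5.** *For every $d\geq 1$ and $1\le p\le\infty$, Theorem 2 remains true with (1) replaced by*
$$D_1\|f\|_p\le E_p(f)\le D_2\|f\|_p\qquad\text{for all } f\in PW_\sigma^p .$$

The case $d=2$, $p=\infty$ contains the Bernstein-space theorem [Z, Theorem 2].

*Proof.* We replace each use of Plancherel's theorem by Young's inequality. The argument of Section 2, with Hölder's inequality, gives $\|f\|_{\ell^p(\Lambda)}\le M\|f\|_p$ on $PW^p_\sigma$. Since $\|G_\alpha\|_1\le L$, the upper bound follows.

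*Functions with spectrum in $N(\xi,\delta)$.* Fix a Schwartz function $\theta$ with spectrum in $B_2$ and $\hat\theta=1$ near $\overline{B_1}$. Take $\delta$ so small that the closed $2\delta$-balls about the points of $O(\xi)$ are disjoint. For $f\in PW^p_\sigma$ with spectrum in $N(\xi,\delta)$ we have $f=\sum_\omega f_\omega$, where
$$f_\omega=f*\theta_\omega,\qquad\theta_\omega(x)=\delta^d\theta(\delta x)e^{i\omega\cdot x}.$$
Since $\|e^{i\omega\cdot y}\theta_\omega(\cdot-y)-\theta_\omega\|_1\le\delta|y|\,\|\nabla\theta\|_1$, Young's inequality gives
$$\|e^{i\omega\cdot y}f_\omega(\cdot-y)-f_\omega\|_p\le\delta|y|\,\|\nabla\theta\|_1\|f\|_p .$$
Summing over $\omega$ gives the first estimate below, with $C_0=2^d\|\nabla\theta\|_1$. Integrating the differences against $e^{-i\omega\cdot y}G_\alpha(y)\,dy$ before summing gives the second:
$$\|T_yf-f\|_p\le C_0\delta|y|\,\|f\|_p,\qquad\|f*G_\alpha-\hat G_\alpha(\xi)f\|_p\le C_0L\delta\|f\|_p. \tag{8}$$

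*Part (b).* Use the same functions $f_n$ as in Section 3. The proof of (6) shows that $\|f_n\|_{\ell^p(\Lambda)}\to0$. The second estimate in (8) gives (7) in the $p$-norms, with $C_0M$ in place of $M$. Hence $D_1\le|I|^{1/p}C_0ML\delta$ for all small $\delta$, a contradiction.

*Lemma 3 in $L^p$.* The number of terms in (3) is bounded independently of $x$. So (3) with $c_\omega=f_\omega(x)$ gives
$$|f(x)|\le K'\,\big\|\big((T_{\lambda-x}f)(\lambda)\big)_{\lambda\in\Lambda,\ |\lambda-x|<R}\big\|_{\ell^p},$$
with $K'$ independent of $x$, $f$ and $\delta$. Take $L^p$ norms in $x$ and use (8). With $K=K'|B_R|^{1/p}$ we get
$$\|f\|_p\le K\sup_{|y|<R}\|T_yf\|_{\ell^p(\Lambda)}\le K\big(\|f\|_{\ell^p(\Lambda)}+C_0MR\delta\|f\|_p\big).$$
For small $\delta$ the last term is absorbed, as before.

*Part (a).* Choose $\psi_1,\dots,\psi_J$ as in Section 3. Their sum is positive on a cube $Q'=[-\sigma',\sigma']^d$ with $\sigma'>\sigma$, so the $m_k$ are smooth on $Q'$. Fix a smooth $\chi$ supported in the interior of $Q'$, with $\chi=1$ near $Q$. For $m\in C^{d+1}(Q')$ define $m(D)f=f*\mathcal F^{-1}(\chi m)$. Then (5) holds in the $p$-norms.

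Integration by parts gives $\|\mathcal F^{-1}(\chi m)\|_1\le C\|m\|_{C^{d+1}(Q')}$, and so
$$\|m(D)f\|_{\ell^p(\Lambda)}\le CM\|m\|_{C^{d+1}(Q')}\|f\|_p .$$
With this in place of (2), the proof of Lemma 4 works in $C^{d+1}(Q')$ instead of $C(Q)$. Indeed, $s\mapsto g_s$ is a smooth map into this space. Polynomials are dense in it, and averaging over sign changes shows that even functions are limits of even polynomials.

Thus $\|f_n\|_p=1$ and $E_p(f_n)\to0$ would imply $\|m_k(D)f_n\|_{\ell^p(\Lambda)}\to0$ for every $k$ along a subsequence. This contradicts (5). ∎
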